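# An invariance principle for tracking volatility from prices observed at random times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the accuracy of the optimal volatility filter for high-frequency prices. The log-price satisfies $dX_t=b_t\,dt+\sqrt{c_t}\,dB_t$. It is observed at the jump times of a Cox process, or on a regular grid with or without microstructure noise. The hidden state $\theta$, which consists of the variance and, for random times, the trading intensity, is independent of $B$ and has compact range. Its law is otherwise arbitrary.

We prove that the optimal mean square error equals that of the classical filter for $\Psi(\theta)$ observed in Gaussian white noise, where $\Psi$ is an isometry for the Fisher metric. Equality holds up to a factor arbitrarily close to one and a remainder given by the $L^2$ modulus of continuity of $\theta$, uniformly over all laws of $\theta$. The white noise filter itself attains this accuracy when fed with a transform of the prices. As consequences we obtain the exact asymptotic error for jump-diffusion and for stable-like pure-jump volatility, and the exact minimax constant for on-line tracking over Sobolev classes of every order $s>0$.

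## 1. Introduction

In a stochastic volatility model the instantaneous variance is hidden and must be inferred from prices. Frey and Runggaldier [9] posed this as a filtering problem for prices recorded at random times. Cvitanić, Liptser and Rozovskii [4] found exact recursive equations for the optimal filter when the volatility is driven by a Markov jump-diffusion independent of the Brownian motion of the price. For rough volatility, a filtering approach is developed in [5].

The exact equations do not say how accurate the filter is. Moreover, as [4] points out, the problem lies outside the classical theory: the signal enters the diffusion coefficient, and the observations form a marked point process. What is known about filtering in white noise therefore does not apply directly.

We show that at high frequency the problem reduces to the classical one. The optimal error is asymptotically that of the model
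$$
dZ_t=\sqrt r\,\Psi(\theta_t)\,dt+dW_t ,
$$
where $r$ is the effective sampling rate. The observation scheme enters only through its Fisher information. The signal need not be Markov, Gaussian, stationary, continuous or a semimartingale.

Sharp accuracy results have so far been obtained for particular classes of signals. Nelson and Foster [19] found the asymptotically best ARCH filter for diffusion-type volatility. Picard [21] treated diffusions in small white noise, and Khasminskii and Zeitouni [15] treated finite Markov chains. Recursive trackers with optimal rates for smooth volatility are given in [11]. Liptser and Zeitouni [18] showed that a score transform followed by the white noise filter is asymptotically optimal when the limiting signal-to-noise ratio is fixed. In our problem this ratio diverges, and weak convergence of the observations is not enough.

Reductions to white noise are also the subject of Le Cam's theory of asymptotic equivalence [2, 12, 23], which is the origin of the map $\Psi$. That theory requires smoothness above $1/2$ and can fail at $1/2$ [3], so it already misses Brownian volatility. For general priors, Haussler and Opper [14] relate cumulative Bayes risk to Hellinger entropy up to constant factors. In low-rank matrix estimation, the mutual information is known to depend on the channel only through its Fisher information [16]. To our knowledge, no sharp result valid for arbitrary signals was available in filtering.

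The proof does not make the two experiments close. We convert the prices into a synthetic path whose relative entropy with respect to the white noise model may diverge, but is a small fraction of the information in the data. Lemma 4.1 shows that this suffices, because every white noise filter is stable under such perturbations. The lemma combines the likelihood identities of Duncan [6] and Weissman [24] with a convexity step similar to the Wasserstein continuity of entropy in [22]. For linear filters, related bounds are due to Hassibi and Kailath [13].

Section 2 sets up the model, Section 3 states the results, and Section 4 proves the main theorem. Section 5 works out three examples.

## 2. Mathematical model

### 2.1. Prices and observation times

Time runs over $[0,1]$. The log-price is
$$
X_t=\int_0^t b_s\,ds+\int_0^t\sqrt{c_s}\,dB_s ,\qquad |b_s|\le b_0 .
$$
The variance $c_t\in[c_-,c_+]\subset(0,\infty)$ is a coordinate of a state $\theta_t$ with values in a compact convex set $\Theta\subset\mathbb R^d$. The hidden process $\xi=(\theta,b)$ is measurable and independent of $B$.

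We consider three observation schemes. Each has a rate $r$ and a Fisher metric $g_a(u)=u^\top g_a u$, $a\in\Theta$.

**(a) Random times.** Here $\theta=(\lambda,c)$ and $\Theta$ is a rectangle in $(0,\infty)^2$. Given $(\xi,B)$, the times $\tau_1<\tau_2<\cdots$ form a Poisson process of intensity $n\lambda_t$, and $\tau_0=0$. We observe $(\tau_j,X_{\tau_j})$. Set
$$
r=n,\qquad g_{(\lambda,c)}(u)=\frac{u_1^2}{\lambda}+\frac{\lambda u_2^2}{2c^2}.
$$

**(b) Fixed intervals.** Here $\theta=c$ and we observe $X_{j/n}$. Set $r=n$ and $g_c=1/(2c^2)$.

**(c) Microstructure noise.** Here $\theta=c$ and we observe $X_{j/n}+\rho\varepsilon_j$, where $\rho>0$ is known and the $\varepsilon_j$ are standard normal, independent of each other and of $(\xi,B)$. Set $r=\sqrt n$ and $g_c=1/(8\rho c^{3/2})$, as in [10].

Schemes (a) and (b) are the two examples of observation times in [4], where $\lambda$, $c$ and $b$ are functions of a Markov process. Let $\mathcal G_t$ be the $\sigma$-algebra of the observations up to time $t$.

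### 2.2. The white noise model

Fix an injective map $\Psi:\Theta\to\mathbb R^{d'}$, of class $C^2$ near $\Theta$, such that $|D\Psi(a)u|^2=g_a(u)$. Such a map is bi-Lipschitz on $\Theta$. In the three schemes one can take, respectively,
$$
\Psi=2\sqrt\lambda\,\Gamma(\log c),\qquad \Psi=\frac{\log c}{\sqrt2},\qquad \Psi=\sqrt{2/\rho}\;c^{1/4},
$$
where $\Gamma$ is a smooth injective curve of speed $8^{-1/2}$ on the unit sphere of $\mathbb R^3$.

Put $U_t=\Psi(\theta_t)$ and $\|V\|^2=E\int_0^1|V_t|^2dt$. The *tracking error* is
$$
R_r=E\int_0^1\big|U_t-E(U_t\mid\mathcal G_t)\big|^2dt .
$$
In scheme (b), this is twice the mean square error of the log-volatility.

The comparison model is $dZ_t=\sqrt r\,U_t\,dt+dW_t$, with $W$ a Brownian motion independent of $\xi$. Let $\widehat U_t(z)$ be its optimal filter, regarded as a nonanticipating functional of the observed path $z$, and put
$$
R_r^W=\|U-\widehat U(Z)\|^2 .
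$$
This error is nonincreasing in $r$. Write $\mathrm I$ for mutual information and $\mathrm{KL}$ for relative entropy. Duncan's theorem [6], valid whenever $\|U\|<\infty$, states that
$$
\mathrm I(\xi;Z)=rR_r^W/2. \tag{2.1}
$$

The regularity of the signal is measured by
$$
\omega(h)=\sup_{0\le s\le h\wedge1}E\int_0^{1-s}|\theta_{t+s}-\theta_t|^2dt,\qquad
\Delta_r=\omega\Big(\frac{\log r}{r}\Big)+\frac{\log r}{r}.
$$
By the triangle inequality, $\omega(s)\le(1+s/h)^2\omega(h)$.

### 2.3. Assumptions

The assumptions concern only the observation scheme. We require that, for every large integer $m$ and all $r\ge r_0(m)$, the following objects exist:

- a length $h$ with $m\le\mu:=rh\le m+1$, which defines blocks $T_i=((i-1)h,ih]$ for $i\le N=\lfloor1/h\rfloor$;
- block data $Y_i$ with $\mathcal G_{ih}\subset\sigma(Y_1,\dots,Y_i)$, which may include unobserved quantities;
- reference laws $P_a$ for the block data and $\mathbb R^d$-valued statistics $S_a$, both measurable in $a\in\Theta$;
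- variables $o_i\ge0$ that are functions of $(\xi,Y_1,\dots,Y_{i-1})$.

Let $Q_i$ be the conditional law of $Y_i$ given $(\xi,Y_1,\dots,Y_{i-1})$. A bar with index $i$ denotes the average over $T_i$, and $u=\bar\theta_i-a$.

Below, $\eta=\eta_m\in(0,1]$ tends to zero as $m\to\infty$. Constants $C_0$ depend only on the scheme, $\Theta$, $\Psi$ and $b_0$. Constants $C$ may also depend on $m$. Neither depends on $r$, $i$, $a$ or the law of $\xi$.

**Assumption A.0.** We have $h^{-1}\int_{T_i}|\theta_t-\bar\theta_i|^2dt\le o_i^2\le C$ and $\sum_iEo_i^2\le Cr(\omega(h)+h)$.

**Assumption A.1.** We have $\mathrm{KL}(Q_i\|P_a)\le\frac12(1+\eta)\mu g_a(u)+C(o_i^2+|u|^3)$.

**Assumption A.2.** The statistic $S_a(Y_i)$ is $\mathcal G_{ih}$-measurable. Under $P_a$ it is centered, and its law is within quadratic Wasserstein distance $\eta$ of the standard normal law. Under both $P_a$ and $Q_i$, the mean of $e^{|S_a|/C}$ is at most $2$. Finally,
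$$
\Big|\int S_a\,dQ_i-\chi_a(\bar\theta_i)\Big|\le Co_i ,
$$
where $\chi_a:\Theta\to\mathbb R^d$ is bi-Lipschitz with constant $C$ and
$$
\big|\chi_a(a')-\sqrt\mu\,g_a^{1/2}(a'-a)\big|\le\eta\sqrt\mu\,|a'-a|+C|a'-a|^2 .
$$

**Proposition 2.1.** *Schemes (a), (b) and (c) satisfy Assumptions A.0–A.2.*

The proof is in Section 4.4. In scheme (a), $S_a$ consists of the standardized number of trades and the standardized sum of squared normalized returns.

## 3. Main results and introductory examples

### 3.1. Main result

We first construct a synthetic observation path $\widetilde Z$, one block at a time. The parameters are $m$, a radius $\delta>0$, a window length $L$ and a point $a_0\in\Theta$. The construction uses a running estimate $\Phi_t$ of $U_t$ on the completed blocks, with $\bar\Phi_0=\Psi(a_0)$.

1. *Pilot.* For $i\le L$ put $p_i=a_0$. For $i>L$ let $p_i\in\Theta$ minimize $\big|\chi_{a_0}(p)-L^{-1}\sum_{j=i-L}^{i-1}S_{a_0}(Y_j)\big|$.
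2. *Center.* Let $a_i$ minimize $|\Psi(a)-\bar\Phi_{i-1}|$ over $\{a\in\Theta:|a-p_i|\le\delta\}$.
3. *Gaussian score.* Take an optimal quadratic coupling of the $P_{a_i}$-law of $S_{a_i}$ with the standard normal law. Draw $G_i$ from the conditional law of the normal variable, given the observed value $S_{a_i}(Y_i)$. In schemes (b) and (c), this is the quantile transform.
4. *Synthetic increment.* Put $O_a=D\Psi(a)g_a^{-1/2}$, which is a linear isometry. With an independent standard normal vector $G_i'$, set
$$
\zeta_i=\sqrt\mu\,\Psi(a_i)+O_{a_i}G_i+(\mathrm{Id}-O_{a_i}O_{a_i}^\top)G_i' .
$$
Let $\widetilde Z$ increase by $\sqrt h\,\zeta_i$ over $T_i$, and interpolate by an independent Brownian bridge.

All minimizers and couplings are chosen measurably. The *transferred filter* is obtained by taking $\Phi_t=\widehat U_t(\widetilde Z)$ and reporting $\Phi_{t-h}$ at time $t$, or $\Psi(a_0)$ if $t\le h$. It uses only $\mathcal G_t$ and independent randomization. Denote its error by $\widetilde R_r$.

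**Theorem 3.1.** *Let Assumptions A.0–A.2 hold. For every $\varepsilon>0$ there are $m$, $\delta$, $L=O(\log r)$ and $C_\varepsilon<\infty$ such that, for all $r\ge C_\varepsilon$ and every law of the hidden process,*
$$
(1-\varepsilon)R_r^W-C_\varepsilon\Delta_r\;\le\;R_r\;\le\;\widetilde R_r\;\le\;(1+\varepsilon)R_r^W+C_\varepsilon\Delta_r. \tag{3.1}
$$
*In particular, $R_r/R_r^W\to1$ whenever $\Delta_r=o(R_r^W)$.*

### 3.2. Remarks

1. The condition $\Delta_r=o(R^W_r)$ says that the signal moves less during about $\log r/r$ time units than the filter can resolve. For a signal of regularity $H\in(0,1)$, that is, with $\omega(h)=O(h^{2H})$ and $R^W_r\asymp r^{-2H/(2H+1)}$, it holds for every $H$.

2. The remainder cannot be replaced by $o(\Delta_r)$. Example 5.3 shows this for a volatility with a single jump.

3. The law of the signal need not be known. Suppose that $\widehat U$ is computed from a mixture of laws of $\Theta$-valued processes in which the true law has weight $w$. Then the upper bound in (3.1) holds with $\Delta_r+r^{-1}\log(1/w)$ in place of $\Delta_r$. Thus one filter serves any countable family of models.

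4. The metric in scheme (a) quantifies the observation in [4] that waiting times are informative. If the intensity is proportional to the $p$th power of the volatility, the times multiply the Fisher information by $1+p^2/2$.

5. As in [4], the signal is independent of $B$, so leverage is not covered. The theorem concerns time-averaged errors and does not assert Le Cam equivalence.

Theorem 3.1 gives the accuracy of the filter of [4]. Let $\theta_t=\varphi(F_t)$, where $\varphi:\mathbb R\to\Theta$ is $C^2$ with bounded first and second derivatives, and
$$
dF_t=f_t\,dt+\sigma_t\,dW_t^F+\int w_t(z)\,\big(\mathsf N(dt,dz)-\nu(dz)dt\big).
$$
Here $W^F$ is a Brownian motion and $\mathsf N$ is a Poisson measure with intensity $\nu(dz)dt$, in a filtration independent of $B$. The coefficients are predictable, and
$$
\sup_tE\Big[f_t^2+\sigma_t^4+\Big(\int w_t^2\,d\nu\Big)^2\Big]<\infty. \tag{3.2}
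$$
Put $\mathfrak i(y)=g_{\varphi(y)}(\varphi'(y))$. If $c_t=v^2(F_t)$ and $\lambda_t=\lambda(F_t)$, then $\mathfrak i$ equals, in the three schemes,
$$
\frac{\lambda'^2}{\lambda}+\frac{2\lambda v'^2}{v^2},\qquad \frac{2v'^2}{v^2},\qquad \frac{v'^2}{2\rho v}.
$$

**Theorem 3.2.** *Let Assumptions A.0–A.2 and (3.2) hold.*

(1) *Whatever the jumps of $F$,*
$$
\lim_{r\to\infty}\sqrt r\,R_r=E\int_0^1|\sigma_t|\sqrt{\mathfrak i(F_t)}\,dt .
$$

(2) *Let $\sigma=0$ and $1<\alpha<2$. Suppose that $\nu(dz)=\nu_\pm|z|^{-1-\alpha}dz$ for $0<\pm z\le1$, with $\nu_++\nu_->0$, and that $\nu(|z|>1)<\infty$. Suppose also that $|w_t(z)-s_tz|\le\mathrm{const}\cdot z^2$ for $|z|\le1$, with $s$ predictable. Then*
$$
\lim_{r\to\infty}r^{2/(2+\alpha)}R_r=\mathsf e\;E\int_0^1\big(s_t^2\,\mathfrak i(F_t)\big)^{\alpha/(2+\alpha)}dt ,
$$
*where the constant $\mathsf e\in(0,\infty)$, defined in (5.5), depends only on $\alpha$ and $\nu_\pm$.*

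For diffusion signals in white noise, the form of the limit in (1) is classical [21]. Part (2) shows that such pure-jump volatility can be tracked at a strictly faster rate. The proof is in Example 5.1.

## 4. Proofs

### 4.1. Two inequalities for the white noise filter

In this subsection, norms and errors refer to an interval $[0,T]$ with $T\le1$.

**Lemma 4.1.** *Let $\widetilde Z$ be a continuous process such that*
$$
\mathcal K:=E\,\mathrm{KL}\big(\mathrm{Law}(\widetilde Z\mid\xi)\,\big\|\,\mathrm{Law}(Z\mid\xi)\big)<\infty .
$$
*Then*
$$
\|U-\widehat U(\widetilde Z)\|\le\sqrt{R^W_r}+2\sqrt{2\mathcal K/r}, \tag{4.1}
$$
$$
\sqrt{R^W_r}\le\sqrt{2\,\mathrm I(\xi;\widetilde Z)/r}+\sqrt{2\mathcal K/r}. \tag{4.2}
$$
*For the mixture filter of Remark 3, (4.1) holds with the additional term $\sqrt{2\log(1/w)/r}$.*

*Proof.* By Girsanov's theorem and Föllmer's entropy formula [8],
$$
d\widetilde Z_t=(\sqrt r\,U_t+\beta_t)\,dt+dW_t,\qquad \|\beta\|^2=2\mathcal K .
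$$
Here $\beta$ is adapted to the filtration generated by $\xi$ and $\widetilde Z$, with $\xi$ known at time $0$, and $W$ is a Brownian motion in that filtration. In particular, $W$ is independent of $\xi$. We may therefore take $Z=\widetilde Z-\int_0^\cdot\beta_t\,dt$.

Let $\pi$ be the law of $U$, and define
$$
\mathcal L_U(z)=\exp\Big(\sqrt r\int U\cdot dz-\frac r2\int|U|^2dt\Big),\qquad
j(z)=\log\frac{\mathcal L_U(z)}{\int\mathcal L_{U'}(z)\,\pi(dU')} .
$$
Under Wiener measure, the denominator equals $\mathcal L_{\widehat U(z)}(z)$ (see [17]). This remains true for $z=\widetilde Z$ by absolute continuity. Write $e=\sqrt r\,(U-\widehat U(\widetilde Z))$, which is bounded and adapted. Then
$$
j(\widetilde Z)=\int e\cdot(dW+\beta\,dt)+\frac12\int|e|^2dt ,
$$
so that
$$
Ej(\widetilde Z)\ge\tfrac12\|e\|^2-\|e\|\,\|\beta\|. \tag{4.3}
$$
The same calculation with $\beta=0$ gives $Ej(Z)=rR^W_r/2$.

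Now let $\pi(\cdot\mid Z)$ be the posterior law given the whole unperturbed path. By Jensen's inequality,
$$
\begin{aligned}
j(\widetilde Z)&=j(Z)-\log\int\exp\Big(\sqrt r\int(U'-U)\cdot\beta\,dt\Big)\pi(dU'\mid Z)\\
&\le j(Z)+\sqrt r\int\big(U_t-E(U_t\mid Z)\big)\cdot\beta_t\,dt .
\end{aligned}
$$
The smoothing error is at most the filtering error. Hence, with $y=\sqrt{rR_r^W}$,
$$
Ej(\widetilde Z)\le\tfrac12y^2+y\|\beta\|. \tag{4.4}
$$
Together, (4.3) and (4.4) give $(\|e\|-\|\beta\|)^2\le(y+\|\beta\|)^2$, which implies (4.1). Replacing $\pi$ by a mixture $\pi'\ge w\pi$ preserves (4.3) and increases $j$ by at most $\log(1/w)$. This proves the last assertion.

For (4.2), take $\gamma>0$ and an independent Brownian motion $W'$, and put $Z'=W'-\gamma^{-1/2}\int_0^\cdot\beta_t\,dt$. Then $(\widetilde Z+\sqrt\gamma Z')/\sqrt{1+\gamma}$ is a white noise observation of $U$ with rate $r/(1+\gamma)$. Given $(\xi,\widetilde Z)$, the law of $Z'$ has mean relative entropy $\mathcal K/\gamma$ with respect to Wiener measure. By (2.1) and the monotonicity of $R^W_r$,
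$$
\frac{rR^W_r}{2(1+\gamma)}\le \mathrm I(\xi;\widetilde Z)+\mathrm I(\xi;Z'\mid\widetilde Z)\le \mathrm I(\xi;\widetilde Z)+\frac{\mathcal K}{\gamma}.
$$
Multiply by $1+\gamma$ and minimize over $\gamma$. ∎

### 4.2. The synthetic observations

Condition on $\xi$ and on all data and randomization before block $i$, so that $a=a_i$ is fixed. Put
$$
u=\bar\theta_i-a,\qquad x=\sqrt\mu\,g_a^{1/2}u,\qquad \ell_i=\mathrm{KL}(Q_i\|P_a).
$$
Let $k_i$ be the relative entropy of the conditional law of the increments of $\widetilde Z$ on $T_i$ with respect to the law of the increments of $Z$ given $\xi$. By the chain rule and convexity,
$$
\mathcal K\le\sum_iEk_i
$$
on $[0,Nh]$.

**Lemma 4.2.** *We have $k_i\le C_0\eta|x|^2+C(o_i^2+|u|^3)$.*

*Proof.* We first estimate the mean of $G_i$. When $Y_i$ has law $P_a$, the difference $D=G_i-S_a$ is centered, satisfies $E|D|^2\le\eta^2$, and has an exponential moment. Thus, for a unit vector $v$ and $0\le t\le1/C$, the logarithmic moment generating function of $v\cdot D$ is at most $\eta^2t^2/2+Ct^3$. When $Y_i$ has law $Q_i$, the entropy inequality gives
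$$
t\,v\cdot ED\le\ell_i+\eta^2t^2/2+Ct^3 .
$$
Taking $t=\min(\sqrt{\ell_i}/\eta,1/C)$ yields $|ED|\le2\eta\sqrt{\ell_i}+C\ell_i$. By A.1, A.2 and the boundedness of $u$ and $o_i$,
$$
|EG_i-x|\le C_0\eta|x|+C(o_i+|u|^{3/2}). \tag{4.5}
$$

Put $y=\sqrt\mu\,(\bar U_i-\Psi(a))$. Taylor's formula gives $|y-O_ax|\le C(|u|^2+o_i^2)$. The vector $\zeta'=\zeta_i-\sqrt\mu\,\Psi(a)$ is standard normal when $Y_i$ has law $P_a$. By the data processing inequality,
$$
\begin{aligned}
\mathrm{KL}\big(\mathrm{Law}(\zeta')\,\|\,\mathcal N(y,\mathrm{Id})\big)
&=\mathrm{KL}\big(\mathrm{Law}(\zeta')\,\|\,\mathcal N(0,\mathrm{Id})\big)-y\cdot E\zeta'+\tfrac12|y|^2\\
&\le\ell_i-y\cdot O_aEG_i+\tfrac12|y|^2\\
&\le\tfrac12\eta|x|^2+|x|\,|EG_i-x|+C(o_i^2+|u|^3).
\end{aligned}
$$
In the last line we used A.1; the leading terms $\frac12|x|^2-|x|^2+\frac12|x|^2$ cancel. By (4.5) and Young's inequality, the right side has the required bound.

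This accounts for the total increment over $T_i$. In both laws the bridge is independent of the total increment. It contributes $\frac r2\int_{T_i}|U_t-\bar U_i|^2dt\le Co_i^2$. ∎

**Lemma 4.3.** *Given $m$, one can choose $\delta$ and $L=O(\log r)$ with the following property. Let $\Phi$ take values in the convex hull of $\Psi(\Theta)$. Suppose that its restriction to each $T_i$ is determined by $\mathcal G_{ih}$ and the randomization of the first $i$ blocks. Then, with norms taken on $[0,Nh]$,*
$$
\sum_iE\ell_i\le(1+C_0\eta)\frac r2\|U-\Phi\|^2+Cr\Delta_r,\qquad
\mathcal K\le C_0\eta\,r\|U-\Phi\|^2+Cr\Delta_r. \tag{4.6}
$$

*Proof.* Call block $i$ *good* if $|\bar\theta_i-p_i|\le\delta$. Put
$$
\rho_i=|\Psi(\bar\theta_i)-\bar\Phi_{i-1}|,\qquad e=\Psi(a_i)-\bar\Phi_{i-1},\qquad D=\Psi(\bar\theta_i)-\Psi(a_i).
$$
On a good block, $\bar\theta_i$ belongs to the convex set over which $a_i$ is a minimizer. Hence $|u|\le2\delta$, $|e|\le\rho_i$ and $e\cdot D\Psi(a_i)u\ge0$. It follows that $|u|\le C_0|D|\le 2C_0\rho_i$, and that
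$$
\rho_i^2=|D+e|^2\ge|D|^2-C_0|e||u|^2+|e|^2\ge|D|^2-C_0|u|^4 .
$$
Consequently,
$$
|x|^2\le\mu\rho_i^2+C|u|^3,\qquad |u|^3\le C_0\delta\rho_i^2 .
$$
The constants so far do not depend on $\delta$. For $\delta$ small enough, depending on $m$, Assumption A.1 and Lemma 4.2 therefore give
$$
\ell_i\le\tfrac12(1+C_0\eta)\mu\rho_i^2+Co_i^2,\qquad k_i\le C_0\eta\mu\rho_i^2+Co_i^2 \tag{4.7}
$$
on good blocks. On the other blocks, $\ell_i$ and $k_i$ are at most $C$.

We next count the bad blocks. The variables $M_j=S_{a_0}(Y_j)-\int S_{a_0}\,dQ_j$ are martingale differences with bounded conditional exponential moments. For $i>L$, Assumption A.2 and the definition of the pilot give
$$
|p_i-\bar\theta_i|\le C\Big|\frac1L\sum_{j=i-L}^{i-1}M_j\Big|+\frac CL\sum_{j=i-L}^{i-1}\big(o_j+|\bar\theta_j-\bar\theta_i|\big).
$$
By Bernstein's inequality, the first term exceeds $\delta/2$ with probability at most $2de^{-L/C}$. Choose $L=\lceil C\log r\rceil$ so that this is at most $1/r$. Apply Chebyshev's inequality to the second term. The expected number of bad blocks is then at most
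$$
L+1+C\sum_jEo_j^2+C\,\omega(Lh)/h\le Cr\Delta_r .
$$

Finally, for $i\ge2$,
$$
\rho_i\le|\Psi(\bar\theta_i)-\bar U_i|+|\bar U_i-\bar U_{i-1}|+|\bar U_{i-1}-\bar\Phi_{i-1}| .
$$
Therefore
$$
\Big(h\sum_iE\rho_i^2\Big)^{1/2}\le\|U-\Phi\|+C_0\sqrt{\omega(h)+h}.
$$
Summing (4.7), with $\mu=rh$, proves (4.6). ∎

### 4.3. Proof of Theorem 3.1

Restricting any of the errors to $[0,Nh]$ changes it by at most $C_0h\le C\Delta_r$.

*Upper bound.* Take $\Phi=\widehat U(\widetilde Z)$. This is well defined block by block: Lemma 4.2 shows inductively that the law of $\widetilde Z$ is absolutely continuous with respect to Wiener measure. By (4.1) and (4.6),
$$
\|U-\Phi\|\le\sqrt{R_r^W}+C_0\sqrt\eta\,\|U-\Phi\|+C\sqrt{\Delta_r}.
$$
For large $m$, the middle term can be absorbed in the left side. The delay by $h$ adds at most $C_0\sqrt{\omega(h)+h}$ to the root mean square error. Hence
$$
\widetilde R_r\le(1+C_0\sqrt\eta)R_r^W+C\Delta_r .
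$$
The last assertion of Lemma 4.1 gives Remark 3 in the same way. The inequality $R_r\le\widetilde R_r$ holds because conditional expectation is optimal.

*Lower bound.* Run the construction with $\Phi_t=E(U_t\mid\mathcal G_t)$. Now $a_i$ is a function of $Y_1,\dots,Y_{i-1}$, and $\widetilde Z$ is a randomized function of $(Y_1,\dots,Y_N)$. Compare the law of $(Y_i)$ given $\xi$ with the law whose successive conditional distributions are $P_{a_i}$. The latter does not depend on $\xi$, so
$$
\mathrm I(\xi;\widetilde Z)\le\mathrm I(\xi;Y_1,\dots,Y_N)\le\sum_iE\ell_i .
$$
By (4.2) and (4.6), $R_r^W\le(1+C_0\sqrt\eta)R_r+C\Delta_r$. Taking $m$ large enough completes the proof. ∎

### 4.4. Proof of Proposition 2.1

We use repeatedly that
$$
\sum_iE\int_{T_i}|\theta_t-\bar\theta_i|^2dt\le\omega(h).
$$

*Scheme (a).* Take $h=m/n$, so that $\mu=m$. Let $Y_i$ consist of the observation times in $T_i$, measured from its left end, together with the corresponding normalized returns
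$$
z_j=\frac{X_{\tau_j}-X_{\tau_{j-1}}}{\sqrt{\tau_j-\tau_{j-1}}}.
$$
Given $\xi$ and the times, the $z_j$ are independent normal variables. The variance $c^{(j)}$ of $z_j$ is the average of $c$ over $(\tau_{j-1},\tau_j]$, and its squared mean is at most $b_0^2(\tau_j-\tau_{j-1})$. Under $P_a$, with $a=(\lambda_a,c_a)$, let the times be Poisson with rate $n\lambda_a$ and the marks independent $\mathcal N(0,c_a)$. Put
$$
o_i^2=\frac1h\int_{T_i}|\theta_t-\bar\theta_i|^2dt+\int\sum_{\tau_j\in T_i}\big[(c^{(j)}-\bar c_i)^2+\tau_j-\tau_{j-1}\big]\,dQ_i .
$$

These variables are bounded. The durations sum to at most $1$, and the term $j=1$ contributes at most $C_0$. Given $\xi$, the expected number of observations in $dt$ whose predecessor is at distance $ds$ is at most $C_0n^2e^{-ns/C_0}\,ds\,dt$. Hence the remaining terms $(c^{(j)}-\bar c_i)^2$ have total expectation at most
$$
C_0\int_0^\infty n^2e^{-ns/C_0}\big(\omega(s)+\omega(h)\big)\,ds\le Cn\,\omega(h).
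$$
This proves A.0.

The Poisson and Gaussian entropy formulas give
$$
\mathrm{KL}(Q_i\|P_a)\le n\int_{T_i}\Big(\lambda_t\log\frac{\lambda_t}{\lambda_a}-\lambda_t+\lambda_a\Big)dt
+\frac12\int\sum_{\tau_j\in T_i}\Big(\frac{c^{(j)}}{c_a}-1-\log\frac{c^{(j)}}{c_a}\Big)dQ_i+Co_i^2 .
$$
Expand both terms to second order. Use
$$
(c^{(j)}-c_a)^2\le(1+1/m)u_2^2+(1+m)(c^{(j)}-\bar c_i)^2
$$
and the fact that the number $K$ of observations in $T_i$ has mean $m\bar\lambda_i$. This gives A.1.

For A.2, take
$$
S_a=\Big(\frac{K-m\lambda_a}{\sqrt{m\lambda_a}},\ \frac{\sum_{\tau_j\in T_i}(z_j^2-c_a)}{c_a\sqrt{2m\lambda_a}}\Big),\qquad
\chi_a(\lambda,c)=\sqrt m\,\Big(\frac{\lambda-\lambda_a}{\sqrt{\lambda_a}},\ \frac{\lambda(c-c_a)}{c_a\sqrt{2\lambda_a}}\Big).
$$
Under $P_a$, $S_a$ is a centered compound Poisson vector with identity covariance, and its law depends only on $m\lambda_a$. The central limit theorem gives the Wasserstein bound. The exponential moments follow from the Poisson and normal laws. The mean under $Q_i$ differs from $\chi_a(\bar\theta_i)$ by at most $Co_i$, by the Cauchy–Schwarz inequality. The required properties of $\chi_a$ are immediate from its formula.

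*Schemes (b) and (c).* We treat (b) as the case $\rho=0$. Let each block contain $M=\lceil mn/r\rceil$ grid intervals, and put
$$
o_i^2=h^{-1}\int_{T_i}(c_t-\bar c_i)^2dt+h .
$$
Then A.0 holds.

Replace the observations at the two ends of the block by the true values of $X$. Let $V\in\mathbb R^M$ be $\sqrt n$ times the vector of successive differences. Let $Y_i$ consist of $V$ and, in scheme (c), the noise variable at the right end. That variable is independent of $V$ and plays no further role.

Given $\xi$, the vector $V$ is Gaussian and independent of the past. Its mean has squared norm at most $b_0^2h$. Its covariance is $\mathrm{diag}(c^{(j)})+n\rho^2\mathsf D$, where $c^{(j)}$ is the average of $c$ over the $j$th grid interval and $\mathsf D$ is the discrete Neumann Laplacian. Under $P_a$, let $V$ be centered with covariance $\Sigma=a\,\mathrm{Id}+n\rho^2\mathsf D$.

The $M-2$ interior coordinates $V'$ of $V$ are observed. Under $P_a$ their covariance is $\Sigma'=a\,\mathrm{Id}+n\rho^2\mathsf D'$, where $\mathsf D'$ is the Dirichlet Laplacian. The eigenvalues of $\mathsf D$ and $\mathsf D'$ are, respectively,
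$$
4\sin^2\frac{\pi j}{2M}\quad(0\le j<M),\qquad 4\sin^2\frac{\pi j}{2(M-1)}\quad(1\le j\le M-2).
$$
The normalized eigenvectors are cosines and sines, with squared entries at most $3/M$.

Put $J=\frac12\mathrm{tr}\,\Sigma^{-2}$ and $J'=\frac12\mathrm{tr}\,\Sigma'^{-2}$. For $r\ge r_0(m)$, both differ from $\mu g_a$ by at most $C_0$. This is clear for $\rho=0$. For $\rho>0$ it follows by dominated convergence and comparison of the limiting sums with
$$
\frac12\int_0^\infty\Big(a+\frac{\rho^2\pi^2y^2}{m^2}\Big)^{-2}dy=\frac{m}{8\rho a^{3/2}} .
$$
The bound on the eigenvectors shows that the diagonal entries of $\Sigma^{-2}$ and $\Sigma'^{-2}$ are at most $C/M$.

Let $\mathsf E=\mathrm{diag}(c^{(j)}-\bar c_i)$ and $A=u\Sigma^{-1}+\Sigma^{-1/2}\mathsf E\Sigma^{-1/2}$. In Hilbert–Schmidt norm,
$$
\|u\Sigma^{-1}\|_{HS}^2=2Ju^2,\qquad
\|\Sigma^{-1/2}\mathsf E\Sigma^{-1/2}\|_{HS}^2\le\mathrm{tr}(\Sigma^{-2}\mathsf E^2)\le Co_i^2 .
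$$
The eigenvalues of $\mathrm{Id}+A$ are at least $c_-/c_+$. Therefore
$$
\mathrm{KL}(Q_i\|P_a)\le\tfrac12\mathrm{tr}\big(A-\log(\mathrm{Id}+A)\big)+C_0h\le\tfrac14\|A\|_{HS}^2+C_0\|A\|_{HS}^3+C_0h ,
$$
which gives A.1.

Finally, take
$$
S_a=\frac{V'^\top\Sigma'^{-2}V'-\mathrm{tr}\,\Sigma'^{-1}}{2\sqrt{J'}},\qquad \chi_a(c)=\sqrt{J'}\,(c-a).
$$
Under $P_a$, this is a unit-variance sum of independent centered chi-square variables with weights at most $C_0/\sqrt m$. The Wasserstein bound follows from Lindeberg's theorem. The diagonal bound on $\Sigma'^{-2}$ shows that the mean under $Q_i$ is $\chi_a(\bar c_i)+O(o_i)$. The covariance under $Q_i$ is at most $C_0\Sigma'$, so the standard bound for Gaussian quadratic forms gives the exponential moment. This proves A.2. ∎

## 5. Examples

### Example 5.1 (Jump-diffusion volatility: proof of Theorem 3.2)

Put $\alpha=2$ in case (1), and let $\gamma=\alpha/(2+\alpha)$. By (3.2), $\omega(h)=O(h)$, so $\Delta_r=o(r^{\gamma-1})$. By Theorem 3.1, it suffices to find the limit of $r^{1-\gamma}R_r^W$. In this example, constants may depend on the model but not on $r$.

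For a process $V$ with $\|V\|<\infty$, let $R_r^W(V)$ be its white noise error, and put $\mathcal I_r(V)=rR_r^W(V)/2$. We use two inequalities:
$$
\sqrt{\mathcal I_r(V+V')}\le\sqrt{\mathcal I_r(V)}+\sqrt{\mathcal I_r(V')},\qquad
\mathcal I_r(V)\le H(V^\circ)+\frac r2\|V-V^\circ\|^2. \tag{5.1}
$$
Here $V^\circ$ is any function of $V$ with countably many values, and $H$ is entropy.

For the first inequality, observations of $V$ at rate $r/t$ and of $V'$ at rate $r/(1-t)$, with independent noises, combine into an observation of $V+V'$ at rate $r$. By (2.1), $\mathcal I_r(V+V')\le\mathcal I_r(V)/t+\mathcal I_r(V')/(1-t)$, and we minimize over $t\in(0,1)$. The second follows from the chain rule and (2.1), applied conditionally on $V^\circ$.

It follows that
$$
[V]:=\limsup_{r\to\infty}\big(r^{1-\gamma}R_r^W(V)\big)^{1/2}
$$
is subadditive. We bound it by a coding argument; compare [1].

**Lemma 5.1.** *Divide $[0,1]$ into cells of equal length $h$, and put $q=(rh)^{-1/2}$. Let $M$ be a square-integrable martingale. Let $A$ be a càdlàg process with variation $v_j$ on cell $j$, and suppose that $M_0=A_0=0$. Then, for $\beta>1$,*
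$$
\mathcal I_r(M)\le C\big(h^{-1}+q^{-2}E|M_1|^2\big),\qquad
\mathcal I_r(A)\le C_\beta\sum_j\big(1+E(v_j/q)^\beta\big). \tag{5.2}
$$

*Proof.* By (5.1), we may assume that both processes are scalar and that $A$ is nondecreasing.

On each cell, approximate $M$ by its value at the left end, rounded down to a multiple of $q$. If $M$ has increment $m_j$ on cell $j$, the rounded increment has entropy at most $C(1+E|m_j|/q)$. The cell contributes at most $2(1+q^{-2}Em_j^2)$ to $r\|M-M^\circ\|^2$. The first bound follows from (5.1).

For $A$, put $n_j=\lfloor v_j/q\rfloor+1$. Divide cell $j$ into $n_j^2$ equal pieces, and on each piece round the value at the left end down to a multiple of $q$. The cell contributes at most $2rh(q^2+v_j^2/n_j^2)\le4$ to $r\|A-A^\circ\|^2$. Given $n_j$, the rounded increments can be chosen in at most $(n_j^2+1)^{n_j}$ ways. The entropy of the cell is thus at most $H(n_j)+E[n_j\log(n_j^2+1)]\le C_\beta En_j^\beta$. ∎

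*Negligible terms.* Fix $\beta\in(1,\alpha)$. Taking $1/h=\lceil r^{\beta/(2+\beta)}\rceil$ in (5.2) gives
$$
[A]=0\quad\text{if the total variation of }A\text{ is square integrable}. \tag{5.3}
$$
A bounded initial value is also negligible, since it carries information $O(\log r)$.

Let $\Lambda=W^F$ in case (1). In case (2), let $\Lambda$ be the compensated sum of the points $z$ of $\mathsf N$ with $|z|\le1$. We claim that, for predictable vector-valued $\kappa$,
$$
\Big[\int\kappa\,d\Lambda\Big]\le C\|\kappa\|^\gamma. \tag{5.4}
$$
For $\alpha=2$, optimizing over $h$ in (5.2) gives the more general bound $[M]\le C(E|M_1|^2)^{1/4}$.

For $\alpha<2$, take $1/h=\lceil(r\|\kappa\|^2)^\gamma\rceil$ and $y=h^{1/\alpha}$, so that $q\asymp\|\kappa\|y$. The jumps with $|z|\le y$ give a martingale with $q^{-2}E|M_1|^2\le C/h$. For the compensated larger jumps we use the following consequence of the Burkholder–Davis–Gundy inequality, valid for predictable $\phi\ge0$:
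$$
E\Big(\int\phi\,d\mathsf N\Big)^\beta\le CE\int\phi^\beta\,d\nu\,dt+CE\Big(\int\phi\,d\nu\,dt\Big)^\beta .
$$
Since $1<\beta<\alpha$, it gives
$$
E(v_j/q)^\beta\le C\|\kappa\|^{-\beta}\,h^{-1}\int_{\text{cell }j}E|\kappa_t|^\beta dt .
$$
These terms sum to at most $C/h$, which proves (5.4).

*The constant.* In case (2), consider the pure-jump Lévy martingale that starts at zero and has Lévy measure $\nu_\pm|z|^{-1-\alpha}dz$ restricted to $|z|\le y$. Let $e_y(t)$ be its white noise filtering error at time $t$, with rate $1$.

This error is nondecreasing in $t$, as one sees by revealing an initial segment of the signal. It is nondecreasing in $y$, as one sees by revealing the larger jumps. It is positive for $t>0$, because the posterior is equivalent to the prior. Define
$$
\mathsf e=\sup_{y,t}e_y(t). \tag{5.5}
$$
By scaling, with $y=r^{1/(2+\alpha)}$, the error of $\Lambda$ integrated over $[0,t]$ satisfies
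$$
r^{1-\gamma}R^W_r(\Lambda;[0,t])=r^{-\gamma}\int_0^{tr^\gamma}e_y(s)\,ds\longrightarrow\mathsf e\,t. \tag{5.6}
$$
Thus $\mathsf e<\infty$ by (5.4). In case (1), the Kalman–Bucy error is $\tanh t$, and the limit in (5.6) holds with $\mathsf e=1$.

*Stochastic integrals.* We show next that
$$
r^{1-\gamma}R_r^W\Big(\int\kappa\,d\Lambda\Big)\longrightarrow\mathsf e\,E\int_0^1|\kappa_t|^{2\gamma}dt. \tag{5.7}
$$
By (5.1) and (5.4), it suffices to consider $\kappa=\kappa_j$ on the intervals $(t_j,t_{j+1}]$ of a fixed partition, where $\kappa_j$ takes finitely many values and is known at time $t_j$. By (5.3), we may replace the integral by the process $V$ that equals $\kappa_j(\Lambda_t-\Lambda_{t_j})$ on the $j$th interval.

Revealing the past of the signal filtration at each $t_j$ shows that
$$
R_r^W(V)\ge\sum_jE\Big[|\kappa_j|^2R^W_{r|\kappa_j|^2}\big(\Lambda;[0,t_{j+1}-t_j]\big)\Big].
$$
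A filter that is told all the $\kappa_j$ has error at most this sum. By (2.1) and the chain rule, telling them lowers the optimal error by at most $2H(\kappa)/r$. Now (5.6) gives (5.7).

*Conclusion.* Apply Itô's formula to $U=\psi(F)$, where $\psi=\Psi\circ\varphi$ is bounded, has bounded first and second derivatives, and satisfies $|\psi'|^2=\mathfrak i$. By (3.2), the $dt$ terms have square-integrable variation.

In case (1), split the jump martingale according to whether $|w_t(z)|>\epsilon$. The large jumps are negligible by (5.3). The remaining martingale has second moment tending to zero with $\epsilon$. Hence $[U-\int\psi'(F)\sigma\,d\Lambda]=0$.

In case (2), we have $s_t^2\le C(1+\int w_t^2d\nu)$ and, for $|z|\le1$,
$$
|\psi(F_{t-}+w_t(z))-\psi(F_{t-})-\psi'(F_{t-})s_tz|\le C(1+s_t^2)z^2 .
$$
The other jumps of $U$ are bounded and occur at a finite rate. Hence $U-\int\psi'(F_-)s\,d\Lambda$ has square-integrable variation and is negligible.

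In both cases, (5.7) proves Theorem 3.2. ∎

### Example 5.2 (Minimax tracking at every smoothness)

Consider scheme (b) or (c), with $b=0$ and $c_-<c_+$. Fix $s>0$ and $A>0$. Let $\mathcal S$ be the class of measurable functions $c:[0,1]\to[c_-,c_+]$ such that
$$
\sum_{j\ge1}(\pi j)^{2s}U_j^2\le A,\qquad U_j=\sqrt2\int_0^1\Psi(c_t)\cos(\pi jt)\,dt .
$$
With the infimum taken over all $\mathcal G_t$-progressive estimators, we claim that
$$
\inf_\Phi\sup_{c\in\mathcal S}E_c\int_0^1|\Phi_t-\Psi(c_t)|^2dt\;\sim\;2s\Big(\frac{(2s+1)A}{2s\,\pi^{2s}}\Big)^{1/(2s+1)}r^{-2s/(2s+1)}. \tag{5.8}
$$
This includes $s\le1/2$, where the equivalence theorems cited in Section 1 do not apply. The Gaussian part of the calculation is classical water-filling; see [20, 25] for related minimax results.

*Proof.* All laws of the data are equivalent. The estimators with values in $\Psi(\Theta)$ form a weakly compact convex subset of an $L^2$ space, on which each risk is convex and lower semicontinuous. By the minimax theorem [7], the left side of (5.8) is the supremum of $R_r$ over priors on $\mathcal S$.

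By Parseval's identity, $\omega(h)\le Ch^{2\min(s,1)}$ for all these priors. Hence $\Delta_r=o(r^{-2s/(2s+1)})$ uniformly, and Theorem 3.1 allows us to replace $R_r$ by $R_r^W$.

By (2.1) and the maximum entropy property of the normal law,
$$
rR_r^W\le O(\log r)+\sum_{j\ge1}\log(1+rEU_j^2).
$$
Under the constraint defining $\mathcal S$, the sum is largest when $EU_j^2=\sigma_j^2$, where $1+r\sigma_j^2=\max\{1,(J/j)^{2s}\}$ and $J$ saturates the constraint. Then
$$
J^{2s+1}\sim\frac{(2s+1)Ar}{2s\,\pi^{2s}},\qquad \sum_j\log(1+r\sigma_j^2)\sim2sJ .
$$
This proves the upper bound.

For the lower bound, take independent $U_j\sim\mathcal N(0,(1-\epsilon)\sigma_j^2)$ and let the constant term be the midpoint of $\Psi(\Theta)$. By (2.1) and concavity of the logarithm, the white noise error of this prior is at least $(1-\epsilon+o(1))\,2sJ/r$.

Each term $(\pi j)^{2s}\sigma_j^2$ is $O(1/J)$, so the ellipsoid constraint fails with probability at most $e^{-J/C}$. The pointwise variance of $U$ is bounded by a negative power of $r$, and $U$ is a trigonometric polynomial of degree at most $J$. The range constraint therefore fails with probability smaller than every power of $1/r$. Conditioning on $\mathcal S$ thus lowers the optimal error by a negligible amount. Let $\epsilon\to0$. ∎

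### Example 5.3 (A single change of regime)

In scheme (b), let $b=0$, and let $c$ jump from $1$ to $K^2$ at a uniformly distributed time $\tau$, where $K\ge6$. Then $\Delta_n\asymp\log n/n$.

In the white noise model, $Z_1$ is an affine function of $\tau$ with slope of order $\sqrt n$, plus a standard normal variable. Hence $\mathrm I(\tau;Z)\ge\frac12\log n-O(1)$, and
$$
R_n^W\ge(1-o(1))\frac{\log n}{n}.
$$

For the prices, put $l=\lceil8K^{-1}\log n\rceil$. Declare a change, once and for all, when the average of the last $l$ values of $n(X_{j/n}-X_{(j-1)/n})^2$ first exceeds $K$. By Chernoff's bound, the probability of a false alarm is at most $ne^{-lK/4}\le1/n$.

After the change, successive disjoint windows trigger the alarm independently, each with probability at least $1/2$. The mean delay is therefore at most $(2l+1)/n$. A wrong decision costs $2\log^2K$ per unit time, so
$$
\limsup_{n\to\infty}\frac{nR_n}{\log n}\le\frac{32\log^2K}{K}.
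$$
For large $K$ this is less than $1$. Thus the remainder in (3.1) cannot be replaced by $o(\Delta_r)$. This agrees with [15], where the error for finite chains is governed by relative entropies between the states, and not by the Fisher metric alone.
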